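\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Comp}[Thm]{Complement}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\FT}{\mathfrak{T}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
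\newcommand{\CR}{\mathcal{R}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bS}{\overline{S}}
\newcommand{\bZ}{\overline{Z}}
\newcommand{\Cusp}{\mathrm{Cusp}}
\newcommand{\Orb}{\mathrm{Or}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The boundary motive of a Shimura variety\\ as a colimit over its cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that the boundary motive of a Shimura variety is the homotopy colimit of a canonical diagram formed by the motives of its boundary mixed Shimura varieties and their finite quotients. A similar formula holds along every locally closed union of Baily--Borel strata. The results are valid in the stable motivic homotopy category, for all Shimura data and all levels. In Hodge type and at neat level, they extend to integral models.

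\medskip\noindent
Keywords: boundary motives, Shimura varieties, Baily--Borel compactification, orbit categories, integral models.
\end{abstract}

\noindent{\footnotesize Math.\ Subj.\ Class.\ (2020): 14G35 (14F42).}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The \emph{boundary motive} of a variety $X$, introduced by Wildeshaus \cite{W2}, measures the difference between the motive of $X$ and its motive with compact support. It sits in an exact triangle
\[
\partial M(X)\longrightarrow M(X)\longrightarrow M^c(X)\longrightarrow \partial M(X)[1].
\]
For a Shimura variety $S^K$, the realizations of $\partial M(S^K)$ are well understood. The contribution of one stratum of the Baily--Borel compactification $j:S^K\to S^*$ was computed by Pink \cite{P2} and by Burgos and Wildeshaus \cite{BW}. The way in which the contributions fit together is governed by the faces of the Borel--Serre compactification. See Harris and Zucker \cite{HZ} for the Hodge theory of these faces, and \cite{FKKN} for a recent approach to their \'etale cohomology.

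For motives, the basic result is \cite[Thm.~7.1]{W3}. A boundary stratum $i:Y_\Phi\to S^*$ comes with a mixed Shimura variety $\pi_\Phi:S_\Phi\to Y_\Phi$, an open convex cone $C_\Phi$ of some dimension $n$, and an arithmetic group $\Delta_\Phi$ acting on both. Assume that the Shimura data are pure, that $K$ is neat, and that the centre satisfies the condition $(+)$ recalled in Section~\ref{s5}. Then the theorem gives an isomorphism of Voevodsky motives over the reflex field
\begin{equation}\label{old}
M_{gm}(Y_\Phi,i^!j_!\,\BZ)\cong R\Gamma\big(\Delta_\Phi,\,o\otimes M(S_\Phi)\big)[n],
\end{equation}
where $o$ is the orientation module of $C_\Phi$. This identifies the graded pieces of a filtration of $\partial M(S^K)$, but leaves open how they are attached to each other. Later motivic work has determined weights \cite{W4,C} and the Artin part \cite{AZ} of the degeneration. The general formula of \cite{DDO} for the boundary motive is in terms of a chosen normal crossings compactification.

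Our purpose is to describe $\partial M(S^K)$ itself, and to remove the hypotheses from \eqref{old}.

Here is the shape of the answer. The cusps $\Phi$ form a category $\Cusp$, in which $\Aut(\Phi)=\Delta_\Phi$ and the other arrows go towards deeper cusps. We use a variant $\Orb$, whose objects are the pairs $c=(\Phi,F)$, where $F\subset\Delta_\Phi$ is the stabilizer of a point of $C_\Phi$. Put $S_c:=F\backslash S_\Phi$, with its morphism $\pi_c$ to $S^*$. An arrow between non-isomorphic cusps does not come with a morphism of these varieties. Nevertheless, our main result, Theorem~\ref{main}, shows that the objects $\pi_{c*}\one$ form a canonical diagram indexed by $\Orb$, and that
\begin{equation}\label{new}
i_Y^*j_*\one\isoto\lim_{c\in\Orb_Y} i_Y^*\pi_{c*}\one
\end{equation}
for every locally closed union $i_Y:Y\to S^*$ of boundary strata. Here $\Orb_Y$ consists of the objects lying over $Y$. This is an isomorphism of commutative ring spectra in $SH(Y)$. The Shimura data are arbitrary, pure or mixed, and so is the level.

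Taking for $Y$ the whole boundary of a pure Shimura variety, we get
\[
\partial M(S^K)\cong\colim_{c\in\Orb^{op}}M(S_c)
\]
with integral coefficients (Corollary~\ref{whole}). This leads to a spectral sequence of Borel--Serre type for every cohomology theory represented by a motivic ring spectrum, for instance motivic cohomology or algebraic cobordism (Corollary~\ref{ss}).

If $K$ is neat and $(+)$ holds, then $\Orb=\Cusp$, and the arrows of the diagram are the specialization maps of the varieties $S_\Phi$ at their own cusps (Complement~\ref{arrows}). For a single stratum, \eqref{new} then reads $i^*j_*\one\cong R\Gamma(\Delta_\Phi,\pi_{\Phi*}\one)$, and we deduce \eqref{old} from it (Corollary~\ref{recover}). At general level, group cohomology gives the wrong answer (Example~\ref{siegel}).

The introduction of \cite{W3} asks for a version over rings of integers, with a view to rigid cohomology. Theorem~\ref{integral} provides it for the models of Hodge type of Madapusi Pera \cite{MP}, at neat level and with no smoothness assumption. For \'etale sheaves, results of this kind are due to Lan and Stroh \cite{LS1,LS2} and to Wu \cite{Wu}.

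The proof starts from a toroidal compactification, and from the diagram of punctured tubular neighbourhoods of its closed strata. We show that this diagram is locally constant on each cone $C_\Phi$, once isotropy has been taken into account by a change of level. A convexity argument then makes it descend to $\Orb$.

Several tools are borrowed. The geometry is Pink's \cite{P1}, and the passage to torus embeddings is the method of \cite{P2,W3}. Analytical invariance is due to \cite{W2} for motives and to \cite{DDO} in $SH$; we need it for diagrams. The contraction lemma goes back to Springer \cite{Sp}, and Proposition~\ref{purity} is modelled on Ayoub's result for normal crossings \cite[Sect.~3.3]{A}. Orbit categories are used as in \cite{DL}, and the category $\Cusp$ resembles the exit path categories of \cite{J}.

Through mixed Shimura data, \eqref{new} covers the coefficients given by Kuga families, as envisaged for a single stratum in \cite[Rem.~7.5]{W3}. We do not treat the coefficients attached to arbitrary representations, whose motivic lifts are not known to exist in general.

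\section{Conventions for motives}\label{s1}

Fix an excellent ring $R$ of finite Krull dimension. Schemes are separated Noetherian $R$-schemes of finite dimension. Fix a commutative ring spectrum $\BE\in SH(R)$, and let $\DD(X)$ be the stable $\infty$-category of modules over the inverse image of $\BE$ in $SH(X)$. The sphere spectrum gives $\DD=SH$. We write $\one$ for the unit of $\DD(X)$, and $\Alg(X)$ for the presentable $\infty$-category of commutative algebras in $\DD(X)$. Limits are meant in the sense of \cite{L}, and those of $\Alg(X)$ are computed in $\DD(X)$. For a group $\Delta$, the symbol $R\Gamma(\Delta,-)$ denotes homotopy fixed points.

The categories $\DD(X)$ have the six operations \cite{A,CD1}. We use localization, homotopy invariance, Zariski descent and proper base change. We also use \emph{regular base change}: in a Cartesian square with $f$ of finite type and $b$ regular, $b^*f_*\to f'_*b'^*$ is an isomorphism. This follows from smooth base change, Popescu's theorem and continuity \cite[Sect.~4.3]{CD1}. By localization, $\DD(X)=\DD(X_{red})$, and isomorphisms can be detected on the strata of a finite stratification.

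\begin{Def}
A \emph{triple} over a scheme $B$ consists of a scheme $X$, an open immersion $j:U\to X$, and a reduced locally closed subscheme $i:Z\to X$ equipped with a morphism $a:Z\to B$. We put
\[
h(X,U,Z):=a_*i^*j_*\one\in\Alg(B).
\]
A morphism $(X',U',Z')\to(X,U,Z)$ is a morphism $X'\to X$ which maps $U'$ to $U$ and induces a $B$-morphism $Z'\to Z$.
\end{Def}

The construction $h$ is a contravariant functor on triples. Indeed, each $f^*$ has a right adjoint, so the fibration associated to $X\mapsto\Alg(X)$ is both Cartesian and co-Cartesian. The object $h(X,U,Z)$ arises from the unit by three successive Cartesian or co-Cartesian lifts, and these are functorial \cite[Prop.~3.1.2.1]{L}.

For $x:X\to\Spec R$ of finite type, put $h(X):=x_*\one$, and let $\partial h(X)$ be the cone of $x_!\one\to x_*\one$. If $R$ is a field of characteristic zero, these objects are dualizable. Their duals are $M(X)=x_!x^!\one$ and $\partial M(X)$. For $\BE=H\BZ$ we obtain Voevodsky's motive and the boundary motive of \cite{W2}, by \cite{RO,CD2}. For the sphere spectrum, $\partial M(X)$ is the stable homotopy type at infinity of \cite{DDO}.

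\section{Analytical invariance for diagrams}

In this section, $(X,U,Z)$ denotes a triple with $X$ of finite type over $R$. Let $\widehat X$ be the formal completion of $X$ along $Z$. For an affine open $V\subset Z$, put $A_V:=\Gamma(V,\CO_{\widehat X})$. The morphism $\mathrm{Spf}\,A_V\to X$ comes from a unique morphism
\[
b_V:\Spec A_V\longrightarrow X
\]
\cite[Thm.~5.4.1]{EGA}. This morphism is regular. Indeed, a maximal ideal $\mathfrak m$ of $A_V$ is a point $x$ of $V$. The composition $\CO_{X,x}\to(A_V)_{\mathfrak m}\to\widehat\CO_{X,x}$ is regular by excellence, and its second arrow is faithfully flat. So the first arrow is regular \cite[Thm.~32.1]{Ma}.

\begin{Def}
Let $(X,U,Z)$ and $(X',U',Z')$ be two such triples. An $R$-isomorphism $\widehat X\cong\widehat X'$ \emph{matches} a subset $W\subset X$ with a subset $W'\subset X'$ if $b_V^{-1}(W)=b_V'^{-1}(W')$ for all $V$. It is a \emph{formal isomorphism} of triples if it matches $U$ with $U'$ and induces a $B$-isomorphism $Z\cong Z'$.
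\end{Def}

\begin{Prop}\label{anal}
Let $\mathbf X$ and $\mathbf X'$ be two diagrams of triples of finite type over $R$, indexed by a small category $J$. A natural family of formal isomorphisms between them induces a canonical isomorphism $h\circ\mathbf X\cong h\circ\mathbf X'$ of functors $J^{op}\to\Alg(B)$. It is compatible with restriction along functors to $J$.
\end{Prop}

\begin{proof}
Write $\mathbf X_\alpha=(X_\alpha,U_\alpha,Z_\alpha)$. Let $\widetilde J$ be the category of pairs $(\alpha,V)$ with $V\subset Z_\alpha$ affine open. A morphism $(\beta,V)\to(\alpha,W)$ is an arrow $\beta\to\alpha$ which maps $V$ into $W$. Put $H(\alpha,V):=h(X_\alpha,U_\alpha,V)$, and define $H'$ similarly. We have morphisms of $\widetilde J$-diagrams
\[
(X_\alpha,U_\alpha,V)\longleftarrow(\Spec A_V,\,b_V^{-1}U_\alpha,\,V)\longrightarrow(X'_\alpha,U'_\alpha,V).
\]
By regular base change, $h$ turns both into isomorphisms. Hence $H\cong H'$.

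It now suffices to show that $h\circ\mathbf X$ is the right Kan extension of $H$ along $\widetilde J^{op}\to J^{op}$. Fix $\alpha$. Let $I$ be the category of all $(\beta,V,\varphi:\beta\to\alpha)$. Let $I_0\subset I$ be the full subcategory where $\varphi(V)$ lies in some affine open of $Z_\alpha$, and let $\CW$ be the ordered set of these affine opens.

For an object of $I_0$, the $W\in\CW$ containing $\varphi(V)$ form a non-empty set stable under intersection, whose nerve is therefore contractible. So $\CW\to I_0$ is cofinal. For the same reason, given $x=(\beta,V,\varphi)\in I$, the functor
\[
\CW\longrightarrow I_0/x,\qquad W\longmapsto V\cap\varphi^{-1}(W)
\]
is cofinal; the sets on the right are affine because $Z_\alpha$ is separated. By Zariski descent, the second statement shows that $H$ on $I^{op}$ is the right Kan extension of its restriction to $I_0^{op}$. The first shows that the limit of $H$ over $I_0^{op}$ is $h(\mathbf X_\alpha)$. Thus the limit over $I^{op}$ is $h(\mathbf X_\alpha)$, as required.
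\end{proof}

\section{Contraction of torus embeddings}\label{s3}

Let $m:\BA^1\times X\to X$ be an action of the multiplicative monoid $\BA^1$. Denote by $i:X^+\to X$ the closed subscheme fixed by $m(0,-)$, and by $r:X\to X^+$ the retraction given by $m(0,-)$. Call $M\in\DD(X)$ \emph{invariant} if $m^*M$ and $pr^*M$ are isomorphic over $\BG_m\times X$.

\begin{Lemma}\label{contr}
If $M$ is invariant, then $r_*M\to r_*i_*i^*M=i^*M$ is an isomorphism.
\end{Lemma}

\begin{proof}
The fibre of $M\to i_*i^*M$ is again invariant. So we may assume $i^*M=0$, and have to show $r_*M=0$. Let $e:\BG_m\times X\to\BA^1\times X$ be the inclusion. As $m^*M$ vanishes on $0\times X$, it is isomorphic to $e_!e^*pr^*M$. Thus $pr_*m^*M$ is the fibre of the restriction $pr_*pr^*M\to M$ to $0\times X$, which vanishes by homotopy invariance. Since $r\circ m=r\circ pr$, we get $r_*m_*m^*M=0$. Restriction to $1\times X$ shows that $r_*M$ is a retract of this object.
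\end{proof}

Now let $T$ be a split torus, $U_0\to B_0$ a $T$-torsor, and $\FF$ a finite rational fan in the real cocharacter space of $T$. Let $\sigma\in\FF$ be a face of every maximal cone. Let $H$ be a finite group which acts compatibly on these data and fixes $\sigma$ pointwise. We assume that its orbits in the relative torus embedding $U_0(\FF)$ lie in affine opens, and put
\[
j:U:=H\backslash U_0\longrightarrow X:=H\backslash U_0(\FF).
\]
We require neither smoothness nor freeness of the action.

Choose a cocharacter $\lambda$ in the relative interior $\sigma^\circ$ of $\sigma$. If $\rho\in\FF$ contains $\sigma$, then $\lambda$ is non-negative on the dual cone $\rho^\vee$, and vanishes there exactly on $\rho^\vee\cap\sigma^\perp$. Hence the action of $\BG_m$ through $\lambda$ extends to an action of $\BA^1$ on $U_0(\FF)$. It commutes with $H$, and descends to $X$. The subscheme $X^+$ is supported on the image of the strata indexed by the cones containing $\sigma$.

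\begin{Prop}\label{toric}
(a) For every $a:X\to B$ with $a\circ r=a$, the morphism $h(X,U,X)\to h(X,U,X^+)$ is an isomorphism.

(b) Suppose that $\FF$ is the set of faces of $\sigma$. Let $i_\tau$ be the immersion of the stratum of $X$ indexed by a face $\tau$. Then $j_*\one\to i_{\tau*}i_\tau^*j_*\one$ restricts to an isomorphism on $X^+$.
\end{Prop}

\begin{proof}
The objects $j_*\one$ and $i_{\tau*}i_\tau^*j_*\one$ are invariant, by smooth base change. So (a) follows from Lemma~\ref{contr}, and in (b) we may apply $r_*$ instead of restricting to $X^+$. Let $X'\subset X$ be the open subscheme given by the faces of $\tau$, and $r'$ its retraction onto the stratum $X'^+$ of $\tau$. As $\sigma^\perp\subset\tau^\perp$, we have $r\circ r'=r$ on $X'$. The image of our morphism under $r_*$ is $h(X',U,X')\to h(X',U,X'^+)$, formed with $a=r|_{X'}$. It is an isomorphism by (a) for $\tau$.
\end{proof}

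\section{Descent along cone decompositions}

We call a category \emph{contractible} if its nerve is weakly contractible. A functor $\iota$ is \emph{initial} if all the categories $\iota/x$ are contractible. Equivalently, restriction along $\iota$ does not change limits \cite[Sect.~4.1]{L}. Fans may be infinite, and are ordered by inclusion.

\begin{Lemma}\label{cones}
Let $C$ be a non-empty open convex cone in a real vector space of finite dimension. Let $\Sigma$ be a fan whose support lies between $C$ and its closure, and let $\Sigma^+$ be the set of $\sigma\in\Sigma$ with $\sigma^\circ\subset C$. Fix $\tau\in\Sigma$. Assume that for every polytope $\Pi\subset C$, the cone $\tau+\BR_{\ge0}\Pi$ meets only finitely many $\sigma^\circ$ with $\sigma\in\Sigma^+$. Then
\[
\Sigma^+_{\ge\tau}:=\{\sigma\in\Sigma^+\mid\tau\subset\sigma\}
\]
is contractible.
\end{Lemma}

\begin{proof}
By convexity, $C$ is the union of the $\sigma^\circ$ with $\sigma\in\Sigma^+$. Fix $t\in\tau^\circ$. For $x\in C$, the half-line $t+\BR_{>0}x$ lies in $C$ and meets finitely many $\sigma^\circ$, each in an interval. So there is a unique $s(x)\in\Sigma^+$ whose interior contains $t+\varepsilon x$ for all small $\varepsilon>0$. It contains $t$, hence $\tau$. For $\sigma\in\Sigma^+_{\ge\tau}$ we have
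\[
s(x)\subset\sigma\iff x\in\sigma+\BR t,
\]
and $s(x)=\sigma$ if $x\in\sigma^\circ$. Thus $\Sigma^+_{\ge\tau}$ is the filtered union of the finite sets $s(\Pi)$, for non-empty polytopes $\Pi\subset C$. It suffices to show that each $s(\Pi)$ is contractible.

For $\sigma\in s(\Pi)$, the set $\Pi_\sigma:=\Pi\cap(\sigma+\BR t)$ is a non-empty polytope. Triangulate $\Pi$ so that all the $\Pi_\sigma$ are subcomplexes. Since $s(x)$ is the smallest $\sigma$ with $x\in\Pi_\sigma$, the map $s$ is constant on open simplices. It induces an order-preserving map from the set of simplices to $s(\Pi)$. The preimage of $\{\rho\mid\rho\subset\sigma\}$ is the set of simplices of $\Pi_\sigma$, which is contractible. By Quillen's Theorem~A, $s(\Pi)$ has the homotopy type of $\Pi$.
\end{proof}

\begin{Lemma}\label{descent}
Let $\ell:\CR\to\mathcal I$ be a functor between small categories, with fibres $\CR_c$. Assume:
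\begin{itemize}
\item[(i)] every $\CR_c$ is contractible;
\item[(ii)] for all $x\in\CR$ and $u:\ell(x)\to c$, the category of arrows $x\to y$ over $u$, with $y\in\CR_c$, is contractible.
\end{itemize}
Then for every presentable $\infty$-category $\mathcal T$, the functor
$\ell^*:\Fun(\mathcal I,\mathcal T)\to\Fun(\CR,\mathcal T)$
is fully faithful. Its essential image consists of the functors which invert the arrows of all the $\CR_c$. Moreover, $\ell$ is initial.
\end{Lemma}

\begin{proof}
Condition (ii) says that $\CR_c\to\ell/c$ is cofinal. The left Kan extension is therefore given by $(\ell_!A)(c)=\colim_{\CR_c}A$. If $A$ inverts the arrows of the fibres, then (i) shows that the unit $A\to\ell^*\ell_!A$ is an isomorphism. This applies to $A=\ell^*M$. As $\ell$ is surjective on objects, the triangle identity shows that the counit $\ell_!\ell^*M\to M$ is an isomorphism too. The first two claims follow. Full faithfulness, applied to maps out of constant functors, gives $\lim M=\lim\ell^*M$. Taking for $\mathcal T$ the category of spaces, we see that $\ell$ is initial.
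\end{proof}

Note that (i) and (ii) are inherited by the restriction of $\ell$ over any full subcategory of $\mathcal I$.

\section{Cusps of Shimura varieties}\label{s5}

Let $(P,\FX)$ be mixed Shimura data \cite[Def.~2.1]{P1}, and $K\subset P(\BA_f)$ any open compact subgroup. Until Section~\ref{s8}, the ring $R$ is the reflex field $E$, and $S^K$ is the canonical model of the Shimura variety. Let $W$ be the unipotent radical of $P$. Denote by $S^*$ the Baily--Borel compactification of the pure Shimura variety attached to $(P,\FX)/W$ and to the image of $K$, and by
\[
j:S^K\longrightarrow S^*
\]
the natural morphism. For pure data it is the usual open immersion.

A \emph{cusp} is a triple $\Phi=(Q,\FX^0,g)$, where $Q\ne P$ is an admissible parabolic subgroup, $\FX^0$ is a connected component of $\FX$, and $g\in P(\BA_f)$. By \cite[Chap.~4]{P1}, it determines a rational boundary component $(P_\Phi,\FX_\Phi)$, with $P_\Phi$ normal in $Q$. Let $U_\Phi\subset P_\Phi$ be the part of weight $-2$. There are convex cones
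\[
C_\Phi\subset C_\Phi^*\subset N_\Phi:=U_\Phi(\BR)(-1).
\]
The cone $C_\Phi$ is open, is dense in $C^*_\Phi$, and does not contain $0$. The cone $C^*_\Phi$ is the disjoint union of the open cones of the boundary components between $(P_\Phi,\FX_\Phi)$ and $(P,\FX)$ \cite[4.22]{P1}. The group $P_\Phi$ acts on $U_\Phi$ through a character $\chi$ \cite[2.14]{P1}.

Let $S_\Phi$ be the Shimura variety of $(P_\Phi,\FX_\Phi)$ of level $P_\Phi(\BA_f)\cap gKg^{-1}$. Thus
\[
S_\Phi(\BC)=P_\Phi(\BQ)\backslash\big(\FX_\Phi\times P_\Phi(\BA_f)gK/K\big).
\]
There is a canonical morphism $\pi_\Phi:S_\Phi\to S^*$, whose image is a boundary stratum $Y_\Phi$.

\begin{Def}[{cf.\ \cite[Sect.~2.1]{MP}}]
The category $\Cusp$ has the cusps as objects. A morphism from $\Phi=(Q,\FX^0,g)$ to $\Phi'=(Q',\FX'^0,g')$ is represented by an element $\gamma\in P(\BQ)$ with the following properties: $\gamma\FX^0=\FX'^0$; the data $(P_{\Phi'},\FX_{\Phi'})$ are a rational boundary component, possibly improper, of the $\gamma$-conjugate of $(P_\Phi,\FX_\Phi)$; and
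\begin{equation}\label{gqk}
g'=\gamma qgk\qquad\text{for some } q\in P_\Phi(\BA_f),\ k\in K.
\end{equation}
Two such elements represent the same morphism if they agree in $P(\BQ)/P_\Phi(\BQ)$.
\end{Def}

Composition is multiplication. It is well defined because $P_{\Phi'}\subset\gamma P_\Phi\gamma^{-1}$. The group $\Delta_\Phi:=\Aut(\Phi)$ is the arithmetic group called $\Delta_1$ in \cite{P1,W3}. It acts on $S_\Phi$ over $S^*$, by $[x,z]\mapsto[\gamma x,\gamma z]$. The map $\Phi\mapsto Y_\Phi$ is a bijection from isomorphism classes of cusps to boundary strata. This is \cite[6.3]{P1} for pure data, and the mixed case follows because $W(\BQ)$ is dense in $W(\BA_f)$.

A morphism $u:\Phi\to\Phi'$ induces a linear injection $u:N_\Phi\to N_{\Phi'}$, namely conjugation by $\gamma$, multiplied by the positive rational number in $\chi(q)\widehat\BZ^\times$. This is independent of the choices, since $\chi$ is positive on the stabilizer of $\FX^0$ in $P_\Phi(\BQ)$. It is functorial, and maps $C^*_\Phi$ into $C^*_{\Phi'}$. It maps the lattice $(U_\Phi(\BQ)\cap gKg^{-1})(-1)$ onto a saturated sublattice of the corresponding lattice for $\Phi'$.

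\begin{Lemma}\label{rigid}
Let $u_1:\Phi_1\to\Phi'$ and $u_2:\Phi_2\to\Phi'$ be morphisms such that $u_1(C_{\Phi_1})$ meets $u_2(C_{\Phi_2})$. Then $u_1=u_2v$ for an isomorphism $v$. In particular, if $\Phi_1=\Phi_2$ and $u_1(x)=u_2(x)$ for some $x\in C_{\Phi_1}$, then $v$ fixes $x$.
\end{Lemma}

\begin{proof}
Let $\gamma_i$ represent $u_i$. The cones which make up $C^*_{\Phi'}$ are disjoint, so the two conjugated boundary components coincide. Call their common group $P_0$. Then $g'$ lies in both double cosets $P_0(\BA_f)\gamma_ig_iK$, which are therefore equal. Hence $\gamma_2^{-1}\gamma_1$ represents the required isomorphism. The last claim holds because $u_2$ is injective.
\end{proof}

Let $F\subset\Delta_\Phi$ be the stabilizer of a point of $C_\Phi$. By reduction theory, $F$ acts on $N_\Phi$ and on $S_\Phi$ through finite groups \cite[6.19, 6.20]{P1}. If $K$ is neat, then $\Delta_\Phi$ is neat in $Q/P_\Phi$. So its image in $PGL(N_\Phi)$ is torsion-free, and $F$ acts trivially on $N_\Phi$. Consider the following condition:
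\begin{itemize}
\item[$(+)$] the connected centre of $P/W$ is isogenous to the product of a $\BQ$-split torus and a torus whose real points are compact.
\end{itemize}
If $K$ is neat and $(+)$ holds, then $F$ is trivial; see \cite[(3.10)]{P2} and \cite[Sect.~1]{W1}.

\begin{Def}
The objects of the category $\Orb$ are the pairs $c=(\Phi,F)$, where $F\subset\Delta_\Phi$ is the stabilizer of a point of $C_\Phi$. Put
\[
L_c:=(N_\Phi)^F,\qquad \pi_c:S_c:=F\backslash S_\Phi\longrightarrow S^*.
\]
A morphism $c\to c'=(\Phi',F')$ is given by a morphism $u:\Phi\to\Phi'$ with $u(L_c)\subset L_{c'}$. Two of them are identified if they agree on $L_c$.
\end{Def}

By Lemma~\ref{rigid}, the morphisms $c\to c'$ are the cosets $uF$ with $F'u\subset uF$. Such a morphism is invertible if and only if $\dim L_c=\dim L_{c'}$. If $K$ is neat and $(+)$ holds, then $\Orb=\Cusp$.

Let $\Orb_\Phi$ be the full subcategory of the objects with first component $\Phi$. Its opposite is equivalent to the category of $\Delta_\Phi$-orbits in $C_\Phi$ and equivariant maps. An arrow $u:c\to c'$ of $\Orb_\Phi$ induces $u^{-1}:S_{c'}\to S_c$. This makes $c\mapsto\pi_{c*}\one$ a functor $\Orb_\Phi\to\Alg(S^*)$.

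For a union $Y$ of boundary strata, let $\Orb_Y$ be the full subcategory of the $(\Phi,F)$ with $Y_\Phi\subset Y$.

\section{Toroidal compactifications}

A complete $K$-admissible cone decomposition $\FS$ \cite[6.4]{P1} gives, for every cusp, a rational fan $\Sigma_\Phi$ with support $C^*_\Phi$. Morphisms of cusps map cones to cones. Let $\Sigma_\Phi^+$ be the set of $\sigma\in\Sigma_\Phi$ with $\sigma^\circ\subset C_\Phi$. It is finite modulo $\Delta_\Phi$. By reduction theory \cite[6.19]{P1}:
\begin{itemize}
\item[(F)] a rational polyhedral cone in $C^*_\Phi$ meets only finitely many $\sigma^\circ$ with $\sigma\in\Sigma^+_\Phi$.
\end{itemize}
In particular, each $\sigma\in\Sigma^+_\Phi$ is a face of only finitely many cones.

Call $\FS$ \emph{good} if the compactification $\bS^K:=S^K(\FS)$ is projective, and no cone has two distinct faces which are equivalent under the group actions of \cite[6.4]{P1} (cf.\ \cite[7.12]{P1}). Apply the second condition to rays, and recall that morphisms of cusps preserve primitive vectors. We obtain:
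\begin{itemize}
\item[(R)] if $u_1,u_2:\Phi\to\Phi'$ map $\tau\in\Sigma^+_\Phi$ to faces of one cone, then they agree on $\tau$.
\end{itemize}

Good decompositions exist. Take a neat open normal subgroup of $K$, and a complete decomposition for it with projective compactification \cite[9.21]{P1}. The common refinement of its finitely many $K$-translates is $K$-admissible. Its compactification is finite over the product of those of the translates, hence projective, and so is the quotient at level $K$. Now take the barycentric subdivision, the barycentre of a cone being the sum of its primitive generators. This is a succession of star subdivisions, so it preserves projectivity. Label each new ray by the dimension of the cone whose barycentre it contains. Equivalences preserve labels, and the rays of a new cone have distinct labels. So the result is good. The same procedure gives a good common refinement of two good decompositions.

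Fix a good $\FS$. It is also good for every open subgroup of $K$. For $\sigma\in\Sigma^+_\Phi$, let $F_\sigma\subset\Delta_\Phi$ be its stabilizer. By (R), it fixes $\sigma$ pointwise, and it is the stabilizer of each point of $\sigma^\circ$.

Let $\CP$ be the set of pairs $(\Phi,\sigma)$ with $\sigma\in\Sigma_\Phi^+$; we usually omit $\Phi$. Write $\tau\le\sigma$ if some morphism of cusps maps $\tau$ to a face of $\sigma$. By Lemma~\ref{rigid}, the preordered set $\CP$ is equivalent to the finite ordered set of isomorphism classes of pairs. Finally, let $\FF_\sigma\subset\Sigma_\Phi$ be the finite fan of all faces of the cones containing $\sigma$.

The geometric input is the following theorem of Pink \cite[3.12--3.22, 6.24, 6.25, 7.2, 7.3, 7.11, 7.17, 9.37, 12.4]{P1}; see also \cite[(3.10)]{P2}.

\begin{Thm}[Pink]\label{pink}
(a) The morphism $j$ extends to $p:\bS^K\to S^*$. The preimage of $Y_\Phi$ is the disjoint union of locally closed strata $Z_\sigma$, indexed by $\Delta_\Phi\backslash\Sigma^+_\Phi$. For $\tau\in\CP$, the set $\bZ_\tau:=\bigcup_{\sigma\ge\tau}Z_\sigma$ is closed.

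(b) If $K$ is neat, then $S_\Phi$ is a torsor under a split torus with real cocharacter space $N_\Phi$, over a base which is proper over $Y_\Phi$. This structure is $\Delta_\Phi$-equivariant. In general, $S_\Phi$ is the quotient of such a torsor by a finite group commuting with the torus. Denote by $X_\sigma:=S_\Phi(\FF_\sigma)$ the corresponding quotient of the relative torus embedding, and by $X^+_\sigma\subset X_\sigma$ the union of the strata of the cones containing $\sigma$.

(c) For $\sigma\in\Sigma^+_\Phi$, put $Z^+_\sigma:=\bZ_\sigma\cap p^{-1}(Y_\Phi)$. There is a formal isomorphism of triples over $S^*$ between
\[
(\bS^K,S^K,Z_\sigma^+)\qquad\text{and}\qquad F_\sigma\backslash(X_\sigma,S_\Phi,X^+_\sigma).
\]
It matches each $Z_\tau$ with the union of the strata indexed by the cones of the form $u(\tau)$. Over $\BC$, it comes from an isomorphism of analytic neighbourhoods which extends $[x,z]\mapsto[x,z]$.

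(d) Projections between levels, right translations by elements of $K$, and refinements of $\FS$ induce morphisms of the compactifications. Translation by $k$ maps the stratum of $((Q,\FX^0,g),\sigma)$ to that of $((Q,\FX^0,gk),\sigma)$. A refinement maps the stratum of a cone to that of the smallest old cone containing it.
\end{Thm}

We call the formal isomorphisms in (c) \emph{charts}. By their analytic description, their compatibility with the morphisms in (d) can be checked on the points $[x,z]$. Note that (c) for general $K$ is the quotient of (c) for a neat normal subgroup: by (R), two $K$-translates of $Z^+_\sigma$ at that level are equal or disjoint.

The scheme $X_\sigma$ is affine over $X_\sigma^+$, which is finite over $Z_\sigma^+$. So it is quasi-projective. For every $F\subset F_\sigma$, the quotient $F\backslash X_\sigma$ is therefore of the type considered in Section~\ref{s3}.

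\begin{Prop}\label{purity}
Let $\tau\in\CP$, and let $V$ be an open subset of $\bZ_\tau$ containing $Z_\tau$. Then $h(\bS^K,S^K,\bZ_\tau)\to h(\bS^K,S^K,V)$ is an isomorphism.
\end{Prop}

\begin{proof}
Let $\CJ$ be the direct image of $\one$ under $S^K\to\bS^K$, and $i_\tau$ the immersion of $Z_\tau$. It suffices to show that $\CJ\to i_{\tau*}i_\tau^*\CJ$ is an isomorphism on each $Z_\sigma\subset\bZ_\tau$, for then both sides equal $h(\bS^K,S^K,Z_\tau)$.

Let $V'\subset Z_\sigma$ be affine open, and use the chart for $\sigma$. The scheme $\Spec A_{V'}$ has regular morphisms to $\bS^K$, and to the open part of $F_\sigma\backslash X_\sigma$ given by the faces of $\sigma$. By (R), exactly one face of $\sigma$ is of the form $u(\tau)$. Its stratum and $Z_\tau$ have the same preimage in $\Spec A_{V'}$, and so do the two open strata. By regular base change, our morphism has the same inverse image on $\Spec A_{V'}$ as the one of Proposition~\ref{toric}~(b). Hence it is an isomorphism on $V'$.
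\end{proof}

The chart for $\sigma$ involves the quotient by $F_\sigma$. We also need the quotients by smaller isotropy groups, and obtain them by lowering the level. Fix a neat open normal subgroup $K_0\subset K$. Let $c=(\Phi,F)\in\Orb$, with $\Phi=(Q,\FX^0,g)$, and let $\widetilde F\subset Q(\BQ)$ be the group of all representatives of elements of $F$. Put
\[
K_c:=\big(K\cap g^{-1}\widetilde F\,P_\Phi(\BA_f)\,g\big)\cdot K_0 .
\]
This is an open subgroup of $K$.

\begin{Lemma}\label{level}
(a) The variety $S_\Phi$ is the same at levels $K_c$ and $K$. If $\sigma\in\Sigma^+_\Phi$ lies in $L_c$, then its stabilizer at level $K_c$ is $F$.

(b) Let $u:c\to c'$ be a morphism, and choose $\gamma,q,k$ as in \eqref{gqk}. Right translation by $k^{-1}$ defines a morphism $\bS^{K_{c'}}\to\bS^{K_c}$ over $\bS^K$. It depends only on $u$, and is functorial. If $u(\tau)$ is a face of $\sigma$, it maps $\bZ_\sigma$ into $\bZ_\tau$. If moreover $u$ belongs to $\Orb_\Phi$, then it is given in the charts by $u^{-1}$.
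\end{Lemma}

\begin{proof}
(a) The first claim holds because $K_c$ contains $K\cap g^{-1}P_\Phi(\BA_f)g$. Since $\widetilde F\subset P_\Phi(\BA_f)gKg^{-1}$, we have
\[
P_\Phi(\BA_f)\,gK_cg^{-1}=\widetilde F\,P_\Phi(\BA_f)\,gK_0g^{-1}.
\]
So the automorphism group of $\Phi$ at level $K_c$ is $F\Delta_0$, where $\Delta_0$ is the one at level $K_0$. The group $F$ fixes $\sigma$. As $K_0$ is neat, the stabilizer of $\sigma$ in $\Delta_0$ acts trivially on $N_\Phi$, and is therefore contained in $F$.

(b) We have $\gamma^{-1}\widetilde F'\gamma\subset\widetilde F$ and $\gamma^{-1}P_{\Phi'}\gamma\subset P_\Phi$. Together with \eqref{gqk}, this gives $kK_{c'}k^{-1}\subset K_c$, so the morphism is defined. If $k_1$ comes from other choices, then $kk_1^{-1}$ lies in $K\cap g^{-1}\widetilde FP_\Phi(\BA_f)g\subset K_c$. So the morphism depends only on $u$. For a composition $u'u$ one may use $kk'$, which proves functoriality.

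The stratum $Z_\sigma$ is mapped to the stratum of $((Q',\FX'^0,g'k^{-1}),\sigma)$. Since $g'k^{-1}=\gamma qg$, the element $\gamma$ defines a morphism from $\Phi$ to this cusp at level $K_c$. Hence $Z_\sigma$, and likewise every deeper stratum, is mapped into $\bZ_\tau$.

Finally, let $\Phi'=\Phi$ and $z\in P_\Phi(\BA_f)$. The point $[x,zg]$ is mapped to
\[
[x,z\gamma qg]=[\gamma^{-1}x,(\gamma^{-1}z\gamma q)g].
\]
Here $\gamma^{-1}z\gamma q\in P_\Phi(\BA_f)$, and $(\gamma^{-1}z\gamma q)gK=\gamma^{-1}zgK$. So this is the action of $u^{-1}$ on $S_\Phi$.
\end{proof}

Let $\CR$ be the category of pairs $(c,\sigma)$ with $c=(\Phi,F)\in\Orb$, $\sigma\in\Sigma^+_\Phi$ and $\sigma\subset L_c$. A morphism $(c,\tau)\to(c',\sigma)$ is a morphism $c\to c'$ which maps $\tau$ to a face of $\sigma$. Let $\ell:\CR\to\Orb$ be the projection. By Lemma~\ref{level}~(b), we have a functor
\[
\CA:\CR\longrightarrow\Alg(S^*),\qquad(c,\sigma)\longmapsto h(\bS^{K_c},S^{K_c},\bZ_\sigma).
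\]
The projections to $\bS^K$ make it a functor to algebras under $h(\bS^K,S^K,\bS^K)=j_*\one$.

\begin{Prop}\label{local}
On $\ell^{-1}(\Orb_\Phi)$, the functor $\CA$ is canonically isomorphic to $(c,\sigma)\mapsto\pi_{c*}\one$. In particular, it inverts the arrows in the fibres of $\ell$.
\end{Prop}

\begin{proof}
For $c=(\Phi,F)$, we have isomorphisms
\begin{align*}
\CA(c,\sigma)&\cong h(\bS^{K_c},S^{K_c},Z^+_\sigma)\\
&\cong h\big(F\backslash(X_\sigma,S_\Phi,X_\sigma^+)\big)\\
&\cong h\big(F\backslash(X_\sigma,S_\Phi,X_\sigma)\big)=h(S_c,S_c,S_c)=\pi_{c*}\one .
\end{align*}
The first is Proposition~\ref{purity} at level $K_c$, and the third is Proposition~\ref{toric}~(a). Both are induced by natural morphisms of triples. By Lemma~\ref{level}, the charts at the levels $K_c$ form a natural family of formal isomorphisms on $\ell^{-1}(\Orb_\Phi)$. So Proposition~\ref{anal} provides the second one, as an isomorphism of functors.
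\end{proof}

Let $Y$ be a union of boundary strata. Put $\CR_Y:=\ell^{-1}(\Orb_Y)$, and let $\CP_Y\subset\CP$ consist of the $(\Phi,\sigma)$ with $Y_\Phi\subset Y$.

\begin{Prop}\label{comb}
(a) The functor $\ell$ satisfies the hypotheses of Lemma~\ref{descent}.

(b) The rule $\iota(\Phi,\sigma):=((\Phi,F_\sigma),\sigma)$ defines an initial functor $\iota:\CP_Y\to\CR_Y$.
\end{Prop}

\begin{proof}
(a) Let $c=(\Phi,F)$. If $\sigma\in\Sigma^+_\Phi$ and $\sigma^\circ$ meets $L_c$, then $F\subset F_\sigma$, so that $\sigma\subset L_c$. Hence the cones of $\Sigma_\Phi$ contained in $L_c$ form a fan $\Sigma$ whose support lies between $C:=C_\Phi\cap L_c$ and its closure. Every polytope in $C_\Phi$ lies in a rational one, so (F) gives the finiteness required in Lemma~\ref{cones}. The fibre of $\ell$ over $c$ is $\Sigma^+_{\ge0}$. For $(c_1,\tau)\in\CR$ and $u:c_1\to c$, the category in condition (ii) is $\Sigma^+_{\ge u(\tau)}$. Both are contractible by that lemma.

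(b) We claim that there is exactly one morphism $\iota(\Phi,\tau)\to((\Phi',F'),\sigma)$ if $\tau\le\sigma$. There is clearly none otherwise. Let $u(\tau)$ be a face of $\sigma$. Then $F'$ fixes $u(\tau)$ pointwise, so $F'u\subset uF_\tau$ by Lemma~\ref{rigid}. Thus $u$ defines a morphism. Two choices of $u$ agree on $\tau$ by (R), so they differ by an element of $F_\tau$, again by Lemma~\ref{rigid}. This proves the claim.

It follows that $\iota$ is a functor, and that $\iota/(c,\sigma)=\{\tau\in\CP_Y\mid\tau\le\sigma\}$. This category has a final object, so it is contractible.
\end{proof}

\section{The Baily--Borel compactification}

We can now prove our main result.

\begin{Thm}\label{main}
Let $(P,\FX)$ be mixed Shimura data, and $K\subset P(\BA_f)$ an open compact subgroup. There is a canonical functor $\CM:\Orb\to\Alg(S^*)$, together with a natural family of morphisms $\spe_c:j_*\one\to\CM(c)$, with the following properties.

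(a) For every cusp $\Phi$, the restriction of $\CM$ to $\Orb_\Phi$ is canonically isomorphic to the functor $c\mapsto\pi_{c*}\one$.

(b) For every locally closed union $i_Y:Y\to S^*$ of boundary strata, the $\spe_c$ induce an isomorphism in $\Alg(Y)$
\[
i_Y^*j_*\one\isoto\lim_{c\in\Orb_Y}i_Y^*\CM(c).
\]

(c) The category $\Orb_Y$ receives an initial functor from a finite ordered set. In particular, the limit in (b) is preserved by every exact functor.
\end{Thm}

\begin{proof}
Apply Lemma~\ref{descent} to the category of algebras under $j_*\one$. By Propositions~\ref{local} and \ref{comb}~(a), there is an essentially unique functor $\CM$ from $\Orb$ to this category with $\ell^*\CM\cong\CA$. This defines $\CM$ and the $\spe_c$. The functor $\ell^*$ is also fully faithful over $\Orb_\Phi$, so the isomorphism of Proposition~\ref{local} descends to $\Orb_\Phi$. This proves (a). The composition $\ell\iota:\CP_Y\to\Orb_Y$ is initial by Lemma~\ref{descent} and Proposition~\ref{comb}, which proves (c).

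We turn to (b). For $\sigma\in\CP$ and $c=(\Phi,F_\sigma)$, the projection $\bS^{K_c}\to\bS^K$ gives a morphism
\[
h(\bS^K,S^K,\bZ_\sigma)\longrightarrow\CA(\iota\sigma),
\]
natural in $\sigma$. It is an isomorphism. Indeed, Proposition~\ref{purity} allows us to replace $\bZ_\sigma$ by $Z^+_\sigma$ on both sides. In the charts, the projection is then the identity of $F_\sigma\backslash X_\sigma$, by Lemma~\ref{level}~(a), and Proposition~\ref{anal} applies.

Let $\CJ$ be the direct image of $\one$ under $S^K\to\bS^K$, and let $\CJ_\sigma$ be the direct image on $\bS^K$ of its restriction to $\bZ_\sigma$. We have shown that $\CM(\ell\iota\sigma)\cong p_*\CJ_\sigma$, naturally in $\sigma$ and under $j_*\one=p_*\CJ$. By proper base change, and since $\ell\iota$ is initial, it remains to show that
\[
\CJ\longrightarrow\lim_{\sigma\in\CP_Y}\CJ_\sigma
\]
is an isomorphism on $p^{-1}(Y)$. The limit is finite, so we may restrict to a stratum $Z_\rho$ with $\rho\in\CP_Y$. There the diagram is constant with value $\CJ|_{Z_\rho}$ on $\{\sigma\le\rho\}$, and zero elsewhere. It is thus the right Kan extension of its value at $\rho$, and its limit is $\CJ|_{Z_\rho}$. This proves (b).

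Finally, we check independence of $\FS$ and $K_0$. Let $\FS'$ be a good refinement of $\FS$, and let $K_0'\subset K_0$. Send $(c,\sigma')\in\CR'$ to $(c,\sigma)$, where $\sigma'^\circ\subset\sigma^\circ$. This is a functor $\CR'\to\CR$ over $\Orb$. Theorem~\ref{pink}~(d) gives natural morphisms $\CA(c,\sigma)\to\CA'(c,\sigma')$ under $j_*\one$. By Proposition~\ref{anal}, they correspond to the identity of $\pi_{c*}\one$ under Proposition~\ref{local}. So they descend to an isomorphism $\CM\cong\CM'$ compatible with (a). These isomorphisms are transitive, and the choices form a directed set.
\end{proof}

We spell out the two extreme cases, beginning with a single stratum.

\begin{Cor}\label{one}
Let $i:Y_\Phi\to S^*$ be a boundary stratum, and regard the $\pi_c$ as morphisms to $Y_\Phi$. Then
\[
i^*j_*\one\cong\lim_{c\in\Orb_\Phi}\pi_{c*}\one
\]
in $\Alg(Y_\Phi)$. If $K$ is neat and $(+)$ holds, then $i^*j_*\one\cong R\Gamma(\Delta_\Phi,\pi_{\Phi*}\one)$.
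\end{Cor}

\begin{proof}
The inclusion $\Orb_\Phi\to\Orb_{Y_\Phi}$ is an equivalence. Under the additional hypotheses, $\Orb_\Phi$ has a single object, with endomorphisms $\Delta_\Phi$.
\end{proof}

Taking direct images to $\Spec E$ turns $\CM$ into a diagram $c\mapsto h(S_c)$. Dually, we get a diagram $c\mapsto M(S_c)$ on $\Orb^{op}$.

\begin{Cor}\label{whole}
Assume that the data are pure, or more generally that the part of weight $-2$ of $P$ is trivial. Then for every $K$ there are canonical isomorphisms in $\DD(E)$
\[
\partial h(S^K)\cong\lim_{c\in\Orb}h(S_c),\qquad
\partial M(S^K)\cong\colim_{c\in\Orb^{op}}M(S_c).
\]
\end{Cor}

\begin{proof}
Let $Y$ be the whole boundary, with structure morphism $y$. By hypothesis, $S^K$ is proper over $S^*-Y$. So localization gives $\partial h(S^K)=y_*i_Y^*j_*\one$. The first formula is the image of Theorem~\ref{main}~(b) under $y_*$. All its terms are dualizable, and the second formula follows by Theorem~\ref{main}~(c).
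\end{proof}

An \emph{$r$-flag} is a chain $x=(c_0\to\dots\to c_r)$ of non-invertible arrows of $\Orb$. Its automorphism group acts on $S_{c_r}$. For $N\in\DD(R)$ and $m\in\BZ$, write $H^s(N,m):=\Hom(\one,N(m)[s])$.

\begin{Cor}\label{ss}
In the situation of Corollary~\ref{whole}, there is a spectral sequence with finitely many non-zero columns
\[
E_1^{r,s}=\prod_x H^s\big(R\Gamma(\Aut(x),h(S_{c_r})),m\big)\ \Longrightarrow\ H^{r+s}\big(\partial h(S^K),m\big),
\]
where $x$ runs through the isomorphism classes of $r$-flags.
\end{Cor}

\begin{proof}
We use the standard filtration of such limits (cf.\ \cite{Sl}). Let $G_r$ be the groupoid of all chains $c_0\to\dots\to c_r$. The limit over $\Orb$ is the totalization of the cosimplicial object $[r]\mapsto\lim_{G_r}h(S_{c_r})$. The degeneracy functors $G_{r-1}\to G_r$ are fully faithful, and the union of their essential images consists of the chains with an invertible arrow. So the $r$-th normalized term is $\prod_xR\Gamma(\Aut(x),h(S_{c_r}))$. It vanishes for large $r$, since $\dim L_c$ increases strictly along a flag.
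\end{proof}

\begin{Rem}
Suppose that the data are pure with $\BQ$-simple adjoint group, that $K$ is neat and that $(+)$ holds. A flag determines the intersection of $r+1$ maximal parabolic subgroups, hence a type of face of the Borel--Serre compactification. So the spectral sequence has the shape of the nerve spectral sequence of \cite{HZ}. We do not prove here that the two agree under Betti realization.
\end{Rem}

Next, we show that the arrows between different cusps depend only on the boundary data. Assume that $K$ is neat and $(+)$ holds, and let $u:\Phi\to\Phi'$ be non-invertible. Replacing $\Phi'$ by an isomorphic cusp, we may suppose $\gamma=k=1$ in \eqref{gqk}. The boundary component $(P_{\Phi'},\FX_{\Phi'})$ of $(P_\Phi,\FX_\Phi)$, together with $q$, then defines a cusp $\Psi$ of the mixed Shimura variety $S_\Phi$, and $S_\Psi=S_{\Phi'}$. Theorem~\ref{main}, applied to $S_\Phi$, gives a morphism $\spe_\Psi:h(S_\Phi)\to h(S_{\Phi'})$.

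\begin{Comp}\label{arrows}
The morphism $h(S_\Phi)\to h(S_{\Phi'})$ induced by $\CM(u)$ is $\spe_\Psi$.
\end{Comp}

\begin{proof}
Take $\FS$ smooth, and choose $\tau\in\Sigma^+_\Phi$ and $\sigma\in\Sigma^+_{\Phi'}$ with $u(\tau)\subset\sigma$. The cones of $\FS$ having $\tau$ as a face generate a partial cone decomposition $\FT$ for $S_\Phi$. The partial compactification $X:=S_\Phi(\FT)$ is a vector bundle over $\bZ_\tau$. Pink's chart extends along the whole closed stratum: the rule $[x,z]\mapsto[x,z]$ gives a formal isomorphism between $(\bS^K,S^K,\bZ_\tau)$ and $(X,S_\Phi,\bZ_\tau)$ \cite[7.17, 9.37, 12.4]{P1}. Along $Z_\sigma$, it carries the chart of $\bS^K$ to that of $X$, since both are given by the same rule.

Apply Proposition~\ref{anal} to the diagram $Z_\tau\subset\bZ_\tau\supset Z_\sigma$. It shows that $\CM(u)$ induces the composition
\[
h(S_\Phi)=h(X,S_\Phi,X)\longrightarrow h(X,S_\Phi,Z_\sigma)\cong h(S_{\Phi'}),
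\]
where the last isomorphism comes from the chart of $X$ along $Z_\sigma$ and Proposition~\ref{toric}~(a). Such a composition is defined for every partial toroidal compactification of $S_\Phi$ and every cone with interior in $C_\Psi$ \cite[Thm.~1.13]{W1}. By Proposition~\ref{anal}, it does not change when the decomposition is refined and $\sigma$ is replaced by a cone with interior in $\sigma^\circ$. For a good decomposition it equals $\spe_\Psi$, by construction. We conclude by intersecting $\FT$ with a good decomposition.
\end{proof}

We now recover a formula of the form \eqref{old}. Let $n:=\dim N_\Phi$, and let $o$ be the orientation module of $N_\Phi$.

\begin{Cor}\label{recover}
Assume that the data are pure, that $K$ is neat and that $(+)$ holds. Then there is an isomorphism of Voevodsky motives over $E$
\[
M_{gm}(Y_\Phi,i^!j_!\,\BZ)\cong R\Gamma\big(\Delta_\Phi,\,o\otimes M(S_\Phi)\big)[n].
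\]
\end{Cor}

\begin{proof}
Take $\BE=H\BZ$. Put $d:=\dim S^K=\dim S_\Phi$, and let $y$ be the structure morphism of $Y_\Phi$. Let $X\subset S^*$ be an open subset in which $Y_\Phi$ is closed, and $X':=X-S^K$. By definition, the left hand side is the cone of
\[
M(X'/X'-Y_\Phi)\longrightarrow M(X/X-Y_\Phi).
\]
By localization and the smoothness of $S^K$, this cone is $y_!i^*j_*\one(d)[2d]$. In view of Corollary~\ref{one} and Theorem~\ref{main}~(c), it suffices to construct an equivariant isomorphism $o\otimes\pi_{\Phi*}\one\cong\pi_{\Phi!}\one[n]$ over $Y_\Phi$.

The morphism $\pi_\Phi$ is a torsor $t:S_\Phi\to B_0$ under a split torus $T$, followed by a proper morphism. So we may replace $\pi_\Phi$ by $t$. Locally on the smooth scheme $B_0$, both $t_*\one$ and $t_!\one[n]$ are isomorphic to $(\one\oplus\one(-1)[-1])^{\otimes n}$. Motivic cohomology vanishes in negative weights. Hence the Zariski sheaf $V\mapsto R\Hom(\one_V,t_!\one[n]|_V)$ is concentrated in degree zero, and locally constant of rank one. Betti realization identifies its stalks with $H^n_c(T(\BC),\BZ)=o$, on which translations act trivially.

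We obtain a morphism $o\otimes\one\to t_!\one[n]$. It is equivariant, with no further coherence to check, since the mapping space is discrete. Extend it linearly to $o\otimes t_*\one\to t_!\one[n]$. To see that this is an isomorphism, we may assume that the torsor is trivial, and by the K\"unneth formula that $n=1$. We then have a triangular endomorphism of $\one\oplus\one(-1)[-1]$. Its diagonal entries are $\pm1$, by Poincar\'e duality for $\BC^\times$.
\end{proof}

\begin{Ex}\label{siegel}
Let $P=GSp_4$ and $K=GSp_4(\widehat\BZ)$, and let $Y_\Phi$ be the stratum of dimension zero. Then $S_\Phi=\BG_m^3$, and $\Delta_\Phi=GL_2(\BZ)$ acts on it by group automorphisms. Take $\BE=H\BZ$. The unit section makes $R\Gamma(\Delta_\Phi,\one)$ a direct factor of $R\Gamma(\Delta_\Phi,\pi_{\Phi*}\one)$. Now
\[
H^s(R\Gamma(\Delta_\Phi,\one),0)=H^s(GL_2(\BZ),\BZ)
\]
is non-zero for all even $s\ge0$, because $\BZ/2\BZ$ is a retract of $GL_2(\BZ)$. But $i^*j_*\one$ is a geometrical motive, so $H^s(i^*j_*\one,0)=0$ for large $s$. Thus the second formula of Corollary~\ref{one} fails without neatness. The same argument shows that replacing $\Delta_\Phi$ by its effective quotient $PGL_2(\BZ)$ does not repair it.
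\end{Ex}

\section{Integral models}\label{s8}

Let the data be pure and of Hodge type, so that $(+)$ holds. Let $v$ be a finite place of $E$, and $R_v\subset E$ its valuation ring. Consider a neat level $K$ and a model of $S^K$ over $R_v$, obtained by normalization from a Siegel model as in \cite{MP}. The model need not be smooth.

Madapusi Pera constructs models of $S^*$, of the $S_\Phi$, and of $\bS^K$ for sufficiently fine projective decompositions, compatibly with refinement \cite[Thm.~4.1.5, Thm.~5.2.11]{MP}. They satisfy Theorem~\ref{pink}~(a)--(c), with $F_\sigma=1$. More precisely, the completion of $\bS^K$ along $p^{-1}(Y_\Phi)$ is the quotient by $\Delta_\Phi$ of the completion of $S_\Phi(\Sigma_\Phi)$ along the strata indexed by $\Sigma^+_\Phi$, compatibly with the stratifications \cite[Prop.~2.1.2, Prop.~2.1.3]{LS2}. In particular, the charts are $\Delta_\Phi$-equivariant. We keep our notation for these models.

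\begin{Thm}\label{integral}
Let $R$ be an $R_v$-algebra of finite type, for example $R_v$ or its residue field.

(a) Theorem~\ref{main} holds for the base change of the models to $R$, with $\Orb=\Cusp$. In particular,
\[
i^*j_*\one\cong R\Gamma(\Delta_\Phi,\pi_{\Phi*}\one)\ \text{ on } Y_{\Phi,R},\qquad
\partial h(S^K_R)\cong\lim_{\Phi\in\Cusp}h(S_{\Phi,R}),
\]
and the spectral sequence of Corollary~\ref{ss} exists over $R$.

(b) If $\BE$ is defined over $R_v$, then $j_*\one$, $\CM$ and the $\spe_\Phi$ over $R$ are the inverse images of those over $R_v$.
\end{Thm}

\begin{proof}
(a) Take $K_0=K$. Then all the $K_c$ equal $K$, and Lemma~\ref{level} reduces to the equivariance of the charts. Apart from combinatorics, the proofs of Propositions~\ref{purity} and \ref{local} and of Theorem~\ref{main} use only the properties listed above and the properness of $p$. These are stable under base change; recall that $\bZ_\tau$ was defined as a union of strata. So the proofs apply without change.

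(b) The objects $j_*\one$ and $\CA(c,\sigma)$ are the direct images of $\CJ$ and $\CJ_\sigma$ under the proper morphism $p$. It therefore suffices to show that the formation of $\CJ$ commutes with base change, and this can be checked on each $Z_\sigma$. Apply Proposition~\ref{anal} to the arrow formed by the triples $(\bS^K,S^K,Z_\sigma)$ over $R$ and over $R_v$, and then apply Proposition~\ref{toric}~(a). This identifies the base change morphism for $\CJ|_{Z_\sigma}$ with the one for $r_*\one$, where $r:S_\Phi\to Z_\sigma$ is the restriction of the retraction. Now $r$ is a torsor under a split torus. Zariski-locally it is a projection from a product with a power of $\BG_m$, so $r_*\one$ commutes with every base change.
\end{proof}

\begin{Rem}
Suppose that the model is smooth, and let $R$ be the residue field. Take for $\BE$ the ring spectrum which represents rigid cohomology on smooth $R$-schemes \cite[Sect.~3.2]{CD3}. Theorem~\ref{integral} then identifies the cohomology of $Y_{\Phi,R}$ with coefficients in $i^*j_*\one$ with the $\Delta_\Phi$-equivariant rigid cohomology of $S_{\Phi,R}$. This is a $p$-adic analogue, for constant coefficients, of the formulae of \cite{P2,BW}.
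\end{Rem}

\end{document}
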